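# A short proof of the Brownian-bridge limit for drift change tests on estimated windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tonaki and Uchida proposed CUSUM tests for the drift of a discretely observed ergodic diffusion whose diffusion parameter changes at an unknown time. We give one short proof of the null limit for all four of their statistics. The partial-sum process is asymptotically a Brownian motion plus a straight line. The CUSUM functional ignores straight lines and is continuous in both the path and the window. The argument also removes the condition tying the smoothness of the drift to the sampling rate.

## 1. Known results and what is new

Tonaki and Uchida [1] estimate the time at which the diffusion parameter changes. On each side of that time they compute a residual CUSUM and a score CUSUM. Their main theorem (Theorems 3 and 4 of the arXiv version, whose labels we use) says that, if the drift parameter is constant on that side, each statistic converges to the supremum of the norm of a Brownian bridge. See also Tonaki's thesis [4].

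Their proof is the simplest that I know of, and it has three layers.

1. Each statistic is bounded above and below by statistics whose maxima run over deterministic ranges.
2. Several endpoint corrections are shown to be negligible. On the second window this takes high moments and a double union bound.
3. The limit is then taken from the fixed-window theorems of Tonaki, Kaino and Uchida [2].

For the score statistic, the estimator is removed by a Taylor expansion whose order depends on the sampling rate. This requires one of two extra conditions. Either the drift has $m+1$ derivatives in its parameter, with $nh^{m/(m-1)}\to\infty$ ([E3]), or it is a polynomial in its parameter ([E4]).

The proof in Section 3 treats both statistics and both windows at once. It has no endpoint corrections and only a first-order Taylor expansion, and it uses no result of [1–3]. It also gives a stronger theorem:

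- Conditions [E3] and [E4] are unnecessary. For example, the score test is valid for non-polynomial drifts when $nh=\log n$, where [E3] fails for every $m$.
- The estimator of the diffusion parameter need only be consistent, rather than $\sqrt n$-consistent.
- The law of large numbers [C6], which [1] assumes, can be dropped. Section 4 proves the part that is needed.

Section 5 derives consistency of the tests from the same decomposition. The separate results of [1] on locating a drift change (its Theorems 7 and 8) are not treated here.

The ingredients are classical. Bridge limits for score processes with an estimated parameter go back to Horváth and Parzen [5], and were developed for diffusions on a fixed window by Negri and Nishiyama [6]. Combining the Sobolev and Burkholder inequalities is standard in quasi-likelihood analysis; see Masuda [7] and Yoshida [8, Remark 2.2]. Section 4 is a Krylov–Bogolyubov argument.

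## 2. The theorem

Let $\Theta\subset\mathbb R^p\times\mathbb R^q$ be compact and convex with nonempty interior, and write $\theta=(\alpha,\beta)$. We observe $X_0,X_h,\dots,X_{nh}$, where $T=nh\to\infty$, $nh^2\to0$, and

$$dX_t=b(X_t,\beta(t/T))\,dt+a(X_t,\alpha(t/T))\,dW_t .$$

Both $X$ and the Wiener process $W$ are $d$-dimensional. The true parameter $\theta(s)=(\alpha(s),\beta(s))$, $0\le s\le1$, is deterministic and piecewise constant, and may depend on $n$. Put $A=aa^{\mathsf T}$.

Let $\mathcal P$ be the class of matrix-valued $C^1$ functions on $\mathbb R^d\times\Theta$ such that

$$|f|+|\partial_xf|+|\partial_\theta f|\le C(1+|x|)^C$$

for some $C$. It is closed under sums and products. We assume the following.

- **(H1)** The functions $a$ and $b$ are Lipschitz in $x$, uniformly in $\theta$, and $a,a^{-1},b,\partial_\beta b\in\mathcal P$.
- **(H2)** $\sup_n\sup_{t\le T}E|X_t|^m<\infty$ for every $m>0$.
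- **(H3)** For each constant $\theta$, the equation has a unique invariant probability measure $\mu_\theta$, and $\mu_\theta$ has all moments.

(H1) follows from [C1], [C3] and [C4] of [1], by Cramer's rule. (H3) is contained in the ergodicity assumption [C5]. (H2) is the moment assumption [C2] as the proofs in [1] use it, namely for the observed process and with constants independent of $n$. The remark in Section 4 shows that assuming the law of large numbers can replace this uniformity.

Fix $0\le u<v\le1$ and a $\rho\times d$ weight $g\in\mathcal P$. Let $\hat\theta=(\hat\alpha,\hat\beta)$ be a $\Theta$-valued estimator. Let $l<r$ be random integers such that

$$l/n\xrightarrow{p}u,\qquad r/n\xrightarrow{p}v,\qquad P(nu\le l,\ r\le nv)\to1. \tag{1}$$

All of $\hat\theta,l,r$ may depend on the whole sample. Define

$$e_i=g(X_{(i-1)h},\hat\theta)\{X_{ih}-X_{(i-1)h}-hb(X_{(i-1)h},\hat\beta)\},$$

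$$\hat\Sigma=\frac1{r-l}\sum_{i=l+1}^r(gAg^{\mathsf T})(X_{(i-1)h},\hat\theta),$$

$$\mathcal T_n=\frac1{\sqrt{(r-l)h}}\max_{l\le k\le r}\Bigl|\hat\Sigma^{-1/2}\Bigl(\sum_{i=l+1}^ke_i-\frac{k-l}{r-l}\sum_{i=l+1}^re_i\Bigr)\Bigr|.$$

Set $\mathcal T_n=\infty$ if $\hat\Sigma$ is singular.

**Theorem.** Assume (H1)–(H3) and (1). Suppose that on $(u,v)$ the true parameter is a constant $\theta_n=(\alpha_n,\beta_n)$, with $\theta_n\to\theta_0=(\alpha_0,\beta_0)$. Suppose also that

$$\hat\alpha\xrightarrow{p}\alpha_0,\qquad \sqrt T(\hat\beta-\beta_n)=O_p(1),$$

and that $\Sigma=\int(gAg^{\mathsf T})(x,\theta_0)\,\mu_{\theta_0}(dx)$ is invertible. Then

$$\mathcal T_n\xrightarrow{d}\sup_{0\le\lambda\le1}|B^0_\rho(\lambda)|,$$

where $B_\rho^0$ is a standard $\rho$-dimensional Brownian bridge.

### How this contains Theorems 3 and 4 of [1]

In [1] the diffusion parameter changes at time $\tau T$. Its two values are fixed or converge as $n\to\infty$. An estimator $\hat\tau$ satisfies $n^\epsilon(\hat\tau-\tau)=o_p(1)$ for some $0<\epsilon<1$. The two windows are

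$$[u,v]=[0,\tau],\quad l=0,\quad r=\lfloor n(\hat\tau-n^{-\epsilon})\rfloor,$$

$$[u,v]=[\tau,1],\quad l=\lfloor n(\hat\tau+n^{-\epsilon})\rfloor,\quad r=n.$$

Both satisfy (1), because they lie inside the true regimes once $|\hat\tau-\tau|\le n^{-\epsilon}/2$ and $n$ is large. Our conditions on $\hat\theta$ follow from [D6] and [E2].

- For Theorem 3, take $g=(1,\dots,1)a^{-1}$. Then $\rho=1$ and $\hat\Sigma=\Sigma=d$.
- For Theorem 4, take $g=(\partial_\beta b)^{\mathsf T}A^{-1}$. Then $\rho=q$, and $\hat\Sigma$ is the matrix $\mathcal I_{k,n}$ of [1]. Here $\Sigma$ is the Fisher information. Its invertibility is tacitly assumed in [1], where the statistic is normalised by $\mathcal I_{k,n}^{-1/2}$.

Finally, [1] normalises by the unrounded window length. This changes the statistic by a factor tending to one in probability.

## 3. Proof of the theorem

### Tools and notation

We use the Burkholder–Davis–Gundy (BDG) inequality and two other textbook facts.

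**Morrey's inequality** [9, Theorem 4.12]. Let $m=2(p+q)$. For $F\in C^1(\Theta)$,

$$\|F\|_*:=\sup_\theta|F(\theta)|+\sup_{\theta\ne\theta'}\frac{|F(\theta)-F(\theta')|}{|\theta-\theta'|^{1/2}}\le C\Bigl(\int_\Theta(|F|^m+|\partial_\theta F|^m)\,d\theta\Bigr)^{1/m}.$$

**Martingale central limit theorem** [10, Chapter 7, Theorem 1.4]. Let $N_n$ be continuous local martingales on $[u,v]$ with $N_n(u)=0$. Suppose that $\langle N_n\rangle_t\to(t-u)\Sigma$ in probability for each $t$. Then $N_n\Rightarrow\Sigma^{1/2}B(\cdot-u)$ in $C[u,v]$, where $B$ is a standard Brownian motion.

Rescale time by setting

$$Y_s=X_{sT},\qquad \bar Y_s=X_{h\lfloor ns\rfloor},\qquad \tilde W_s=T^{-1/2}W_{sT}.$$

For processes, $o_p$ and $O_p$ are always uniform over $[u,v]$. The standard one-step estimate for coefficients of linear growth is

$$E\bigl[|Y_s-\bar Y_s|^k\mid\mathcal F_{h\lfloor ns\rfloor}\bigr]\le C_kh^{k/2}(1+|\bar Y_s|)^k,\qquad k\ge1. \tag{2}$$

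By (2), (H2) and the mean value theorem, $f(Y_s,\theta)-f(\bar Y_s,\theta)=O(\sqrt h)$ in $L^2$ for each $f\in\mathcal P$, uniformly in $s$ and $\theta$.

Ergodicity enters only through the following law of large numbers. If the true parameter on $(u,v)$ is $\theta_n\to\theta_0$, then for $f\in\mathcal P$, $\theta'\in\Theta$ and $t\in[u,v]$,

$$\int_u^tf(\bar Y_s,\theta')\,ds\xrightarrow{p}(t-u)\,\mu_{\theta_0}(f(\cdot,\theta')). \tag{L}$$

This is a weak form of what [1] assumes in [C5] and [C6]. We prove it in Section 4. It implies that, whenever $\hat\theta\to\theta'$ in probability,

$$\int_u^tf(\bar Y_s,\hat\theta)\,ds=(t-u)\,\mu_{\theta_0}(f(\cdot,\theta'))+o_p(1). \tag{3}$$

Indeed, replacing $\hat\theta$ by $\theta'$ costs $|\hat\theta-\theta'|\,O_p(1)$. By Cauchy–Schwarz, the integral in (L) is $\frac12$-Hölder in $t$ with an $O_p(1)$ constant. So convergence on finite grids gives uniform convergence.

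### Step 1. Decomposition

Steps 1 and 2 hold for any true parameter path and any $\hat\theta$. For $t\in[u,v]$, put

$$Z(t)=T^{-1/2}\int_u^tg(\bar Y_s,\hat\theta)\{dY_s-Tb(\bar Y_s,\hat\beta)\,ds\}.$$

The factor $g(\bar Y_s,\hat\theta)$ is a step function of $s$, so this integral is a finite sum. The increment of $Z$ over $[(i-1)/n,i/n]$ is $T^{-1/2}e_i$. Substituting the equation for $Y$ gives

$$Z(t)=M(t,\hat\theta)+\sqrt T\,D(t)+R(t), \tag{4}$$

where

$$M(t,\theta)=\int_u^tg(\bar Y_s,\theta)\,a(Y_s,\alpha(s))\,d\tilde W_s,$$

$$D(t)=\int_u^tg(\bar Y_s,\hat\theta)\{b(\bar Y_s,\beta(s))-b(\bar Y_s,\hat\beta)\}\,ds,$$

$$R(t)=\sqrt T\int_u^tg(\bar Y_s,\hat\theta)\{b(Y_s,\beta(s))-b(\bar Y_s,\beta(s))\}\,ds.$$

By (2), (H2) and Cauchy–Schwarz,

$$E\sup_t|R(t)|\le C\sqrt{Th}=C\sqrt{nh^2}\to0.$$

### Step 2. The martingale is equicontinuous in $\theta$

The field $M(t,\theta)$ is a finite sum of terms $g(X_{ih},\theta)$ multiplied by stochastic integrals that do not involve $\theta$. So it is $C^1$ in $\theta$, and $\partial_\theta M$ is obtained by replacing $g$ with $\partial_\theta g$.

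Take $m=2(p+q)$. For each fixed $\theta$ and $j=0,1$, BDG and (H2) give

$$E\sup_t|\partial_\theta^jM(t,\theta)|^m\le C\int_u^vE\bigl|\partial_\theta^jg(\bar Y_s,\theta)\,a(Y_s,\alpha(s))\bigr|^m\,ds\le C,$$

with $C$ independent of $n$ and $\theta$. Integrating over $\Theta$ and applying Morrey's inequality yields $E\sup_t\|M(t,\cdot)\|_*^m\le C$. Thus

$$K_n:=\sup_t\|M(t,\cdot)\|_*=O_p(1). \tag{5}$$

### Step 3. Brownian motion plus a straight line

Now assume the hypotheses of the theorem, so that $\hat\theta\to\theta_0$ in probability. By (5),

$$|M(t,\hat\theta)-M(t,\theta_0)|\le K_n|\hat\theta-\theta_0|^{1/2}=o_p(1).$$

The continuous martingale $N_n=M(\cdot,\theta_0)$ has bracket

$$\langle N_n\rangle_t=\int_u^tg(\bar Y_s,\theta_0)A(Y_s,\alpha_n)g(\bar Y_s,\theta_0)^{\mathsf T}\,ds.$$

Replacing $A(Y_s,\alpha_n)$ by $A(\bar Y_s,\alpha_0)$ costs $O(\sqrt h+|\alpha_n-\alpha_0|)$ in $L^1$. By (L), the bracket therefore tends to $(t-u)\Sigma$.

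For the term $D$, put $J=\int(g\,\partial_\beta b)(x,\theta_0)\,\mu_{\theta_0}(dx)$. Taylor's formula and (3) give

$$\sqrt T\,D(t)=\Bigl(\int_u^t(g\,\partial_\beta b)(\bar Y_s,\hat\theta)\,ds\Bigr)\sqrt T(\beta_n-\hat\beta)+O_p(T^{-1/2})=(t-u)c_n+o_p(1),$$

where $c_n=J\sqrt T(\beta_n-\hat\beta)$. Hence, by (4) and the martingale central limit theorem,

$$Z(t)=N_n(t)+(t-u)c_n+o_p(1),\qquad N_n\Rightarrow\Sigma^{1/2}B(\cdot-u). \tag{6}$$

### Step 4. The window

For a continuous $z:[u,v]\to\mathbb R^\rho$ and $u\le x<y\le v$, define

$$\Phi(z;x,y)=\frac1{\sqrt{y-x}}\max_{0\le\lambda\le1}\bigl|z((1-\lambda)x+\lambda y)-(1-\lambda)z(x)-\lambda z(y)\bigr|.$$

This functional is jointly continuous in $(z,x,y)$, with the supremum norm on $z$. It is unchanged when an affine function is added to $z$.

Let $Z^\sharp$ be the linear interpolant of $Z$ at $u$, $v$ and the points $i/n$ between them. The norm of a piecewise linear function attains its maximum at a node. So, on the event in (1) and when $\hat\Sigma$ is invertible,

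$$\mathcal T_n=\Phi(\hat\Sigma^{-1/2}Z^\sharp;\,l/n,\,r/n). \tag{7}$$

Interpolation preserves affine functions and does not increase the supremum norm. It moves $N_n$ by at most its modulus of continuity at scale $1/n$, which is $o_p(1)$ by tightness. Thus (6) also holds for $Z^\sharp$, and the term $(t-u)c_n$ drops out of (7).

By (1) and (3),

$$\hat\Sigma=\frac n{r-l}\int_{l/n}^{r/n}(gAg^{\mathsf T})(\bar Y_s,\hat\theta)\,ds\xrightarrow{p}\Sigma.$$

So $(\hat\Sigma,l/n,r/n)$ has a constant limit. Slutsky's lemma and the continuous mapping theorem give

$$\mathcal T_n\xrightarrow{d}\Phi(B(\cdot-u);u,v)=\max_{0\le\lambda\le1}\frac{|B(\lambda(v-u))-\lambda B(v-u)|}{\sqrt{v-u}}.$$

By Brownian scaling, this has the law of $\sup_\lambda|B_\rho^0(\lambda)|$. ∎

## 4. The law of large numbers need not be assumed

We prove (L) from (H1)–(H3). Fix $t\in(u,v]$, and write $f=f(\cdot,\theta')$ and $\mu=\mu_{\theta_0}$. Let

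$$\nu_n=\frac1{(t-u)T}\int_{uT}^{tT}\delta_{X_s}\,ds$$

be the occupation measure. By (2), it suffices to show that $\nu_n(f)\to\mu(f)$ in probability.

**Approximate invariance.** Let $P^\theta_\sigma$ be the transition semigroup for the constant parameter $\theta$. Fix $\sigma>0$ and a bounded Lipschitz function $\varphi$. The variables

$$\eta_s=\varphi(X_{s+\sigma})-P_\sigma^{\theta_n}\varphi(X_s),\qquad uT\le s\le tT-\sigma,$$

are bounded. By the Markov property, $E[\eta_s\eta_{s'}]=0$ when $|s-s'|\ge\sigma$. Their time average therefore has second moment $O(1/T)$. This average differs from $\nu_n(\varphi-P_\sigma^{\theta_n}\varphi)$ by $O(1/T)$.

By (H1) and Gronwall's lemma, $P_\sigma^\theta\varphi(x)$ is continuous in $(x,\theta)$. So $P_\sigma^{\theta_n}\varphi\to P_\sigma^{\theta_0}\varphi$ boundedly and locally uniformly. Using (H2), we obtain

$$\nu_n(\psi)\xrightarrow{p}0\quad\text{for every }\psi\text{ of the form }\varphi-P_\sigma^{\theta_0}\varphi. \tag{8}$$

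**Compactness.** Choose $k>0$ with $f(x)=o(|x|^k)$ as $|x|\to\infty$. Let $\mathcal K_L$ be the set of probability measures $\nu$ with $\nu(|x|^k)\le L$. This set is weakly compact, and $\nu\mapsto\nu(f)$ is continuous on it. By (H2), $P(\nu_n\notin\mathcal K_L)\le C/L$.

A probability measure that annihilates every $\psi$ in (8) is invariant, so it equals $\mu$ by (H3). Hence, for $\varepsilon>0$, the compact set

$$\{\nu\in\mathcal K_L:|\nu(f)-\mu(f)|\ge\varepsilon\}$$

is covered by finitely many of the open sets $\{\nu:|\nu(\psi)|>c\}$ with $c>0$. By (8),

$$\limsup_nP(|\nu_n(f)-\mu(f)|\ge\varepsilon)\le C/L.$$

Letting $L\to\infty$ proves (L). ∎

**Remark.** If (L) is assumed instead, the theorem does not need (H2). After conditioning as in (2), every moment estimate in Section 3 uses only a bound on $E\int_u^v(1+|\bar Y_s|)^k\,ds$ for one large $k$. To obtain such a bound, stop all integrals at the start of the first grid cell that would make this integral exceed $L$. This is a stopping time, and the stopped integral is at most $L$. By (L), for large fixed $L$ the probability that stopping occurs tends to zero.

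## 5. Consistency

Assume (H1)–(H3) and (1). On $(u,v)$, let the diffusion parameter be $\alpha_n\to\alpha_0$, and suppose $\hat\alpha\to\alpha_0$ in probability. Let the drift parameter change from $\beta^{(1)}$ to $\beta^{(2)}$ at a fixed $w\in(u,v)$. We consider two cases.

**(a) Fixed change.** The $\beta^{(j)}$ are fixed, and $\hat\beta\to\beta'$ in probability. Put $\vartheta_n=1$ and

$$s_j=\int g(x,(\alpha_0,\beta'))\{b(x,\beta^{(j)})-b(x,\beta')\}\,\mu_{(\alpha_0,\beta^{(j)})}(dx).$$

**(b) Shrinking change.** We have $\beta^{(j)}=\beta_0+\vartheta_n(\delta_j+o(1))$ and $\hat\beta=\beta_0+O_p(\vartheta_n)$, where $0<\vartheta_n\to0$ and $T\vartheta_n^2\to\infty$. Put $s_j=J\delta_j$, with $J$ as in Step 3.

**Proposition.** In either case, if $s_1\ne s_2$, then $\mathcal T_n\to\infty$ in probability.

*Proof.* Let $F$ be the continuous function with $F(u)=0$, slope $s_1$ on $[u,w]$ and slope $s_2$ on $[w,v]$. Apply (3) on each of these two intervals, using Taylor's formula first in case (b). This gives

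$$D(t)/\vartheta_n=F(t)+(t-u)c_n+o_p(1),$$

where $c_n=0$ in case (a) and $c_n=J(\beta_0-\hat\beta)/\vartheta_n$ in case (b).

By Steps 1 and 2, $Z=\sqrt T\,D+O_p(1)$. So $Z/(\sqrt T\vartheta_n)$ has the same expansion as $D/\vartheta_n$, and so does its interpolant. When $\hat\Sigma$ is invertible, (7) now gives

$$\mathcal T_n\ge\|\hat\Sigma\|_{\rm op}^{-1/2}\sqrt T\,\vartheta_n\{\Phi(F;u,v)+o_p(1)\}.$$

Here $\hat\Sigma=O_p(1)$ by (H2), and $\Phi(F;u,v)>0$ because $F$ is not affine. ∎

Case (a) contains Theorems 5(a), 6(a) and 6(b) of [1], since $s_1\ne s_2$ is exactly [F3] or [F4].

In case (b), $s_1\ne s_2$ is [G4] for the residual statistic. For the score statistic it holds whenever $\delta_1\ne\delta_2$, because $J$ is then the invertible Fisher information. This gives Theorems 5(b) and 6(c) without [G5] or [G6], with one qualification. As printed, [G3] asks only that the centring of $\hat\beta$ be $\beta_0+o(1)$, whereas we need $\beta_0+O(\vartheta_n)$. The latter is the hypothesis of [3, Proposition 2], whose proof [1] invokes at this point. We do not claim the version with $o(1)$. This qualification does not affect the null-limit theorem.
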